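\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Signed Representing Measures on Arbitrary Commutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sA$ be a commutative unital real algebra and $K$ a set of characters of $\sA$. For finitely generated $\sA$ and closed $K$, Schm\"udgen determined when {\it every} linear functional on $\sA$ is given by a signed measure on $K$. We drop both assumptions. For a class of algebras containing all countably generated algebras and all integral domains, we prove that this happens if and only if Schm\"udgen's conditions hold and $\sA$ is countably generated. Under the continuum hypothesis the same is true for all algebras. We also show by forcing that the statement for all algebras is independent of ZFC.
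\end{abstract}

\maketitle

\section{Introduction}

By a theorem of R. P. Boas \cite{boas}, no condition is needed for a real sequence to be the moment sequence of a {\it signed} measure on $\dR$. G. P\'olya \cite{polya} showed that any unbounded set can carry the measure, and T. Sherman \cite{sherman} treated $\dR^d$ and $[0,\infty)^d$. These results were unified by K. Schm\"udgen \cite[Theorem 2]{sch25}. For a finitely generated algebra $\sA$ and a closed set $K$ of characters, he proved that all linear functionals have signed representing measures on $K$ exactly when $K$ separates the points of $\sA$ and each growth bound on $K$ defines a finite-dimensional subspace of $\sA$. A. Debrouwere \cite{deb} derived the polynomial case from Eidelheit's theorem and obtained versions for smooth densities.

All of this concerns finitely many variables, whereas the positive moment problem is studied for arbitrary commutative algebras, see \cite{gkm} and \cite{sch18}. Our subject is the following question: \smallskip

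{\it For which commutative unital real algebras $\sA$ and which sets $K$ of characters is every linear functional on $\sA$ given by a signed measure on $K$?} \smallskip

For countably generated algebras the methods of \cite{sch25} and \cite{deb} carry over, and we claim little novelty there. The difficulty lies with the other algebras, for which Schm\"udgen's conditions are no longer sufficient. We prove that representability of all functionals {\it forces} $\sA$ to be countably generated if $\sA$ has at most countably many minimal prime ideals, and for arbitrary $\sA$ under the continuum hypothesis CH (Theorem \ref{main1}). We then show that some hypothesis of this kind is unavoidable: the statement for arbitrary $\sA$ is independent of the usual axioms ZFC of set theory (Theorem \ref{main2}). The outcome resembles S. Shelah's solution of the Whitehead problem \cite{shelah}.

Section \ref{term} contains the definitions and the two main theorems, and Section \ref{polyn} treats polynomials in any number of variables.

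Theorem \ref{main1} is proved in Sections \ref{prelim1} and \ref{proof1}, using divisorial valuations and the weak diamond principle of \cite{ds}. Theorem \ref{main2} is proved in Sections \ref{prelim2} and \ref{proof2}. Only the last section requires a knowledge of forcing.

\section{Terminology and Main Results}\label{term}

From now on, $\sA$ is an {\bf arbitrary commutative unital real algebra}. Subalgebras contain the unit, and ``countable'' includes ``finite''. Note that $\sA$ is countably generated if and only if it has countable dimension.

Let $\hat\sA$ be the set of unital homomorphisms $x:\sA\to\dR$, with the topology of pointwise convergence. We write $a(x)$ for $x(a)$. Let $K$ be any subset of $\hat\sA$, and let $\Sigma$ be the smallest $\sigma$-algebra on $K$ for which all $a\in\sA$ are measurable. Inequalities between elements of $\sA$ are meant pointwise on $K$.

\begin{dfn}
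A linear functional $L$ on $\sA$ is a \emph{general $K$-moment functional} if there is a finite signed measure $\mu$ on $\Sigma$ such that each $a\in\sA$ is $|\mu|$-integrable and $L(a)=\int a\,d\mu$. We say that $\mu$ \emph{represents} $L$.
\end{dfn}

As in \cite{sch25}, $K$ {\it separates the points of $\sA$} if no nonzero element of $\sA$ vanishes on $K$. For $b\in\sA$ put
\[
\cN_b=\cN_b(K):=\{a\in\sA:\ |a|\le C|b|\ \text{for some}\ C>0\}.
\]

\begin{thm}\label{main1}
For $K\subseteq\hat\sA$ consider the following statements:
\begin{itemize}
\item[(i)] Every linear functional on $\sA$ is a general $K$-moment functional.
\item[(ii)] There is a sequence $(x_k)$ in $K$ such that every linear functional on $\sA$ is represented by a measure of the form $\sum_kc_k\delta_{x_k}$.
\item[(iii)] $K$ separates the points of $\sA$, all spaces $\cN_b(K)$, $b\in\sA$, have finite dimension, and $\sA$ is countably generated.
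\end{itemize}
Then {\rm (iii)}$\to${\rm (ii)}$\to${\rm (i)}. The three statements are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $\sA$ is countably generated over a subalgebra which has only countably many minimal prime ideals.
\item[(b)] $\sA$ is arbitrary and CH holds.
\end{itemize}
\end{thm}

Case (a) covers all countably generated algebras and all integral domains. The measures in (ii) are Radon measures on $\hat\sA$. Hence, for closed $K$, representability of all functionals by signed Radon measures supported by $K$ lies between (ii) and (i). If $a_1,\dots,a_d$ generate $\sA$, it suffices to take $b=(1+a_1^2+\dots+a_d^2)^n$, $n\in\dN$, in (iii), and we recover \cite[Theorem 2]{sch25}.

One would like to have the equivalence without (a) or (b). By case (b) this cannot be refuted in ZFC. Our second theorem says that it cannot be proved either.

\begin{thm}\label{main2}
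If ZFC is consistent, then so is ZFC together with the following statement: There are an algebra $\sA$ of dimension $\aleph_1$ and a closed set $K\subseteq\hat\sA$ satisfying condition {\rm (ii)} of Theorem \ref{main1}.
\end{thm}

\section{Application to polynomial algebras}\label{polyn}

For any set $I$, the algebra $\dR[x_i:i\in I]$ is an integral domain with character space $\dR^I$. A set $K\subseteq\dR^I$ is {\it Zariski dense} if no nonzero polynomial vanishes on it. Case (a) of Theorem \ref{main1} gives a complete answer in ZFC.

\begin{thm}\label{main3}
Let $K\subseteq\dR^I$. Every linear functional on $\dR[x_i:i\in I]$ is a general $K$-moment functional if and only if $I$ is countable, $K$ is Zariski dense, and $\dim\cN_p(K)<\infty$ for each polynomial $p$.
\end{thm}

This determines the exact range of the theorems of Boas, P\'olya and Sherman.

\begin{cor}
Let $K=\prod_{i\in I}K_i$ with nonempty sets $K_i\subseteq\dR$. Every linear functional on $\dR[x_i:i\in I]$ is a general $K$-moment functional if and only if $I$ is countable and all $K_i$ are unbounded.
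\end{cor}
\begin{proof}
If $K_i$ is bounded, then $\cN_1$ contains all powers of $x_i$. Let all $K_i$ be unbounded. Then $K$ is Zariski dense. For $0\ne q\in\cN_p$ and $i\in I$, fix the variables $x_j\in K_j$, $j\neq i$, so that the leading coefficient of $q$ in $x_i$ is nonzero. Letting $|x_i|\to\infty$ gives $\deg_{x_i}q\le\deg_{x_i}p$. Hence $\dim\cN_p<\infty$, and Theorem \ref{main3} applies.
\end{proof}

The last condition in (iii) does not follow from the other two even for functions of one variable.

\begin{exm}
Let $K\subseteq\dR$ be dense and $\sA=\dR[x,(x-t)^{-1}:t\in\dR\setminus K]$. The pole orders of $a\in\cN_b$, including the one at infinity, are bounded by those of $b$, so $\dim\cN_b<\infty$. By Theorem \ref{main1}, all linear functionals on $\sA$ are general $K$-moment functionals if and only if $\dR\setminus K$ is countable.
\end{exm}

\section{Preliminaries to the proof of Theorem \ref{main1}}\label{prelim1}

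In the next two lemmas $K$ separates the points of $\sA$, so $\sA$ is an algebra of functions on $K$. For a finitely supported signed measure $\sigma$ on $K$ we write $\sigma(a)=\int a\,d\sigma$. For $g\in\sA$ with $g\ge1$ and a linear functional $L$, let
\[
\|L\|_g:=\sup\{|L(a)|:\ a\in\sA,\ |a|\le g\}.
\]

\begin{lem}\label{interp}
Let $V$ be a finite-dimensional subspace of $\sA$ and $\|L\|_g<r$. Then there is a finitely supported $\sigma$ with $\sigma=L$ on $V$ and $|\sigma|(g)<r$.
\end{lem}
\begin{proof}
The set $C=\{\sigma|_V:|\sigma|(g)\le1\}$ is convex and symmetric and it spans $V^*$, so it is a neighbourhood of $0$. Its polar is $\{a\in V:|a|\le g\}$. Take $\|L\|_g<r'<r''<r$. By the bipolar theorem, $L|_V\in r'\overline C\subseteq r''C$.
\end{proof}

We call a subalgebra $\sB$ of $\sA$ {\it solid} if $\cN_b\subseteq\sB$ for all $b\in\sB$.

\begin{lem}\label{solid}
A solid subalgebra is integrally closed in $\sA$. If all $\cN_b$ have finite dimension, then each subalgebra of countable dimension lies in a solid subalgebra of countable dimension.
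\end{lem}
\begin{proof}
If $a^n+c_1a^{n-1}+\dots+c_n=0$, then $|a|\le n+1+\sum_jc_j^2$. This gives the first assertion. If a subalgebra $\sB$ is spanned by $b_1,b_2,\dots$, put $g_n=1+b_1^2+\dots+b_n^2$. Then $\bigcup_n\cN_{g_n}=\bigcup_{b\in\sB}\cN_b$ is a solid subalgebra containing $\sB$.
\end{proof}

By the Cauchy--Schwarz inequality, statement (i) of Theorem \ref{main1} implies:\smallskip

(B) {\it For each linear functional $L:\sA\to\dC$ there is a function $p:\sA\to[0,\infty)$ such that $|L(ab)|\le p(a)p(b)$ for all $a,b\in\sA$.}\smallskip

Property (B) passes to subalgebras and quotients. It is a weak form of joint continuity of the product in the finest locally convex topology. Obstructions to joint continuity for uncountably generated algebras were found by W. \.Zelazko \cite{zel} and by R. Frankiewicz and G. Plebanek \cite{fp}. Case 1 below is a familiar argument of this type.

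\begin{prop}\label{domain}
An integral domain $\sA$ with property {\rm (B)} has countable dimension.
\end{prop}
\begin{proof}
Assume the contrary, and let $F$ be the field of fractions of $\sA$.

{\it Case 1: $F$ is not countably generated as a field over $\dR$.} For $t<\omega_1$ choose $a_t\in\sA$ outside the field $\dR(a_s:s<t)$. The products $a_sa_t$, $s<t$, are linearly independent, as one sees from the largest index in a relation. Choose injections $e_t:t\to\dN$ and a functional $L$ with $L(a_sa_t)=e_t(s)$. The numbers $p(a_t)$ are bounded on an uncountable set $S$. Any $t\in S$ with infinitely many predecessors in $S$ gives a contradiction.

{\it Case 2: $F$ is countably generated.} Then some finitely generated subfield $F_0\supseteq\dR$ meets $\sA$ in a subalgebra of uncountable dimension. Fix a normal projective model of $F_0$ over $\dR$. The functions whose poles lie in a given countable set of prime divisors form a space of countable dimension, because Riemann--Roch spaces are finite-dimensional. So the elements of $\sA\cap F_0$ have uncountably many different finite sets of poles. The $\Delta$-system lemma yields elements $a_t\in\sA\cap F_0$ and prime divisors with valuations $v_t$, $t<\omega_1$, such that
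\begin{equation}\label{biorth}
v_t(a_t)<0,\qquad v_t(a_s)\ge0\quad\text{for } s\ne t.
\end{equation}
Passing to an uncountable subfamily, we may assume that all these divisors meet one affine open set, with coordinate ring $R$. Since $1/a_t$ lies in the maximal ideal of the local ring of $v_t$, there are $b_t,c_t\in R$ with
\[
b_ta_t=c_t,\qquad v_t(b_t)>0,\qquad v_t(c_t)=0.
\]
After passing to a further subfamily, all $b_t,c_t$ lie in one finite-dimensional subspace of $R$.

The image of $R_t:=R[1/c_t,\,a_s:s<t]$ in the residue field of $v_t$ has countable dimension. Its quotient by a maximal ideal is a field of countable dimension over $\dR$, hence $\dR$ or $\dC$. We obtain a unital homomorphism $\varphi_t:R_t\to\dC$ which annihilates all elements with $v_t>0$. In particular, $\varphi_t(b_t)=0\ne\varphi_t(c_t)$.

There is a linear functional $L:\sA\to\dC$ with
\[
L(a_sa_t^2)=\varphi_t(a_s)\quad\text{for all } s<t.
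\]
Indeed, suppose that a finite sum $\sum_tu_ta_t^2$ with $u_t\in\operatorname{span}\{a_s:s<t\}$ is zero, and fix $t$. By (\ref{biorth}), all other terms have $v_t$-value at least $v_t(a_t)$. Thus $v_t(u_t)\ge-v_t(a_t)>0$ and $\varphi_t(u_t)=0$.

Choose $C$ and an uncountable set $S$ with $p(a_t),p(a_t^2)\le C$ for $t\in S$. The set $\{(b_s,c_s):s\in S\}$ is separable. Hence there are $t\in S$ and $s_k\in S$, $s_k<t$, with $(b_{s_k},c_{s_k})\to(b_t,c_t)$. Then
\[
|\varphi_t(c_{s_k})|=|L(a_{s_k}a_t^2)|\,|\varphi_t(b_{s_k})|\le C^2|\varphi_t(b_{s_k})|\to0,
\]
which contradicts $\varphi_t(c_t)\ne0$.
\end{proof}

Finally we recall the weak diamond principle. An increasing chain is {\it continuous} if at each limit index it is the union of its earlier members.

\begin{prop}\label{wd}
Assume $2^{\aleph_0}<2^{\aleph_1}$, which follows from CH. Let $\Omega$ be the union of a continuous chain $(\Omega_t)_{t<\omega_1}$ of countable sets, and let $\Phi_t$ map the subsets of $\Omega_t$ to $\{0,1\}$. Then there is $\gamma:\omega_1\to\{0,1\}$ such that for each $M\subseteq\Omega$ we have $\Phi_t(M\cap\Omega_t)=\gamma(t)$ for uncountably many $t$.
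\end{prop}
\begin{proof}
\cite{ds}, see also \cite[Section VI.1]{em}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

The implication (ii)$\to$(i) is trivial.\smallskip

(iii)$\to$(ii): The space $K$ is second countable, and a dense subset of $K$ again satisfies (iii). So we may assume that $K$ is countable. Let $b_1,b_2,\dots$ span $\sA$ and put $g_n=1+b_1^2+\dots+b_n^2$. Given $L$, we choose finitely supported measures $\sigma_0,\sigma_1,\dots$ with
\[
\sigma_0+\dots+\sigma_n=L\ \text{ on }\cN_{g_{n+1}}\quad(n\ge0),\qquad |\sigma_n|(g_n)<2^{-n}\quad(n\ge1).
\]
Here $\sigma_0$ exists because the point evaluations span the dual of $\cN_{g_1}$. For $n\ge1$ we have $\|L-\sigma_0-\dots-\sigma_{n-1}\|_{g_n}=0$, so Lemma \ref{interp} provides $\sigma_n$. Since $\sum_n|\sigma_n|(g_k)<\infty$ for all $k$, the measure $\sum_n\sigma_n$ represents $L$.\smallskip

(i)$\to$(iii): The first two conditions follow as in \cite{sch25}. An element vanishing on $K$ is annihilated by all functionals, so it is zero. If $\dim\cN_b=\infty$, take linearly independent $a_k$ with $|a_k|\le|b|$; a functional with $L(a_k)=k$ has no representing measure. It remains to prove that $\sA$ has countable dimension.\smallskip

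{\it Case} (a). Let $\sA$ be countably generated over a subalgebra $\sB$ with countably many minimal primes $P_n$. By Proposition \ref{domain}, each $\sB/P_n$ has countable dimension. Choose a subalgebra $\sB_0\subseteq\sB$ of countable dimension which maps onto every $\sB/P_n$. For $a\in\sB$, the multiplicative set generated by the elements $a-b$, $b\in\sB_0$, meets every $P_n$. It therefore meets every prime ideal of $\sB$, and so it contains $0$. Thus $\sB$ is integral over $\sB_0$. By Lemma \ref{solid}, $\sB$ has countable dimension, and so has $\sA$.\smallskip

{\it Case} (b). Suppose that $\dim\sA$ is uncountable. Functionals on subalgebras extend to $\sA$, so we may replace $\sA$ by a subalgebra of dimension $\aleph_1$, keeping the measurable space $(K,\Sigma)$. By Lemma \ref{solid}, $\sA$ is the union of a strictly increasing continuous chain $(\sA_t)_{t<\omega_1}$ of solid subalgebras of countable dimension. Let $\Sigma_t$ be the $\sigma$-algebra generated by $\sA_t$. Pick $a_t\in\sA_{t+1}\setminus\sA_t$ and put
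\[
I_t=\{b\in\sA_t:ba_t\in\sA_t\},\qquad Z_t=\{x\in K:b(x)=0\text{ for all }b\in I_t\}.
\]
Since $I_t$ has countable dimension, $Z_t\in\Sigma_t$ and the restriction of $a_t$ to $K\setminus Z_t$ is $\Sigma_t$-measurable.\smallskip

{\it Claim 1. Let $\delta<\omega_1$. For all but countably many $t$, the space $\sA_\delta/(\sA_\delta\cap I_t)$ has finite dimension.}

Otherwise, by CH, we can list all sequences in $\dN$ as $e_t$, where $t$ runs through the exceptional indices $t\ge\delta$. Let $b_1,b_2,\dots$ span $\sA_\delta$. For exceptional $t$, infinitely many of the elements $b_ka_t\in\sA_{t+1}$ are linearly independent modulo $\sA_t$. By recursion on $t$ we obtain a functional $L$ such that, for each exceptional $t$, $L(b_ka_t)=e_t(k)$ for infinitely many $k$. Take $p$ as in (B) and $t$ with $e_t(k)\ge k(1+p(b_k))$ for all $k$. This contradicts $|L(b_ka_t)|\le p(b_k)p(a_t)$.\smallskip

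{\it Claim 2. Let $\nu$ be a finite positive measure on $\Sigma$. For all but countably many $t$, the function $a_t$ is $\nu$-essentially bounded on $Z_t$.}

The equivalence relations $E_t=\{(x,y)\in K^2:a(x)=a(y)\text{ for all }a\in\sA_t\}$ are measurable and decrease with $t$. Hence $(\nu\otimes\nu)(E_t)$ is constant from some index $\delta$ on. If $U$ is a class of $E_\delta$, then $U\times U\subseteq E_t$ up to a null set for every $t$. So each $a\in\sA$ is almost everywhere constant on $U$. A finite-dimensional algebra has finitely many characters. Therefore, by Claim 1, all but countably many $Z_t$ meet only finitely many classes of $E_\delta$. This proves Claim 2.\smallskip

Choose a continuous chain of countable algebras of sets $\mathcal C_t$ generating $\Sigma_t$, and put $\Omega_t=\mathcal C_t\times\dQ$. A finite signed measure $\mu$ on $\Sigma_t$ is determined by its code $\{(U,r)\in\Omega_t:\mu(U)<r\}$. Set $\Phi_t(M)=1$ if $M$ is the code of a measure $\mu$ for which the integrals $\int_{K\setminus Z_t}a_t^k\,d\mu$, $k\in\dN$, exist and grow at most exponentially in $k$. Otherwise set $\Phi_t(M)=0$. Let $\gamma$ be given by Proposition \ref{wd}.

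By Lemma \ref{solid}, the powers $a_t,a_t^2,\dots$ are linearly independent modulo $\sA_t$. So there is a functional $L$ with
\[
L(a_t^k)=\gamma(t)\,k!\qquad(t<\omega_1,\ k\ge1).
\]
Let $\mu$ represent $L$ and let $M=\{(U,r)\in\Omega:\mu(U)<r\}$. By Claim 2, for all but countably many $t$ the integrals $\int_{Z_t}a_t^k\,d\mu$ grow at most exponentially. For these $t$ we have $\Phi_t(M\cap\Omega_t)=1$ if and only if $\gamma(t)=0$. This contradicts the choice of $\gamma$. \hfill$\Box$

\section{Preliminaries to the proof of Theorem \ref{main2}}\label{prelim2}

The algebra in Theorem \ref{main2} will be glued from finitely generated pieces. This section describes the permitted ways of gluing several copies of one piece. Its goal is Proposition \ref{split}: after enlarging the piece and adding copies, a polynomial in several copies becomes a sum of polynomials in single copies.

All sets in this section lie in spaces $\dQ^F$ with $F$ finite, and polynomials have rational coefficients unless they are called real. A {\it cone} is the common zero set of some homogeneous polynomials of positive degree. A set is {\it linked} if any two of its points are joined by a finite chain of polynomial images of $\dQ$ lying in the set. Every cone is linked.

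A polynomial map $\pi:Z'\to Z$ is {\it tight} if it has linked fibres and a polynomial section. It is {\it strong} if, in addition, it is linear and has a linear section. We need three simple facts.
\begin{itemize}
\item[(F1)] Tight maps are stable under composition, products and base change along polynomial maps. The same holds for strong maps, with base change along linear maps.
\item[(F2)] If $\pi$ is tight and a real polynomial $f$ is bounded on each fibre, then $f=f_0\circ\pi$ on $Z'$ for a real polynomial $f_0$.
\item[(F3)] If real polynomials satisfy $|f|\le|g|$ on a cone, then $f$ agrees on the cone with a real polynomial of degree at most $\deg g$.
\end{itemize}
For compositions in (F1), use a section to lift chains of curves; the rest of (F1) is immediate. In (F2), $f$ is constant on the fibres, and $f_0$ is its composition with a section. For (F3), restrict to lines through $0$.

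A {\it flag} is a chain $X=(X_1\supseteq\dots\supseteq X_m)$ of cones. We write $\pi_j$ for the $j$-th projection of a power, and $\Delta Z$ for the diagonal in a power of $Z$.

\begin{dfn}
A \emph{pattern} $Y$ over $X$ with $n$ copies is a chain of cones
\[
X_1^n\supseteq Y\supseteq Y_{1,1}\supseteq\dots\supseteq Y_{1,m}\supseteq Y_{2,1}\supseteq\dots\supseteq Y_{n,m}\supseteq Y_{n+1,1}:=\{0\}
\]
with the following properties:
\begin{itemize}
\item[(P1)] $\Delta X_1\subseteq Y$, and all maps $\pi_j:Y\to X_1$ are strong.
\item[(P2)] On $Y_{i,l}$ we have $\pi_j=0$ for $j<i$. The maps $\pi_i:Y_{i,l}\to X_l$ and $\pi_j:Y_{i,l}\to X_1$, $j>i$, are strong.
\end{itemize}
\end{dfn}

An example is the {\it product pattern} $Y=X_1^n$, $Y_{i,l}=\{0\}^{i-1}\times X_l\times X_1^{n-i}$.

An {\it extension} of $X$ is a flag $X'$ of the same length with a coordinate projection $\rho$ such that all maps $\rho:X'_l\to X_l$ are strong. We apply $\rho$ to tuples componentwise. A {\it refinement} of $Y$ is a pattern $Y'$ with $n'\ge n$ copies over an extension of $X$ such that applying $\rho$ to the last $n$ copies gives a tight map $Y'\to Y$. Refinement is transitive. An example is the {\it pullback}
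\begin{align*}
Y'&=\{\eta\in(X'_1)^n:\rho\eta\in Y\},\\
Y'_{i,l}&=\{\eta\in Y':\rho\eta\in Y_{i,l},\ \eta_i\in X'_l,\ \eta_j=0\text{ for }j<i\}.
\end{align*}
It is a pattern, because each map in (P1) and (P2) is a composition of two base changes of strong maps, such as $Y'\to Y\times_{X_1}X'_1\to X'_1$.

A polynomial {\it splits} on a set of tuples $(\eta_j)$ if it agrees there with $\sum_jf_j(\eta_j)$ for some polynomials $f_j$.

\begin{prop}\label{split}
For finitely many polynomials on a pattern $Y$ there is a refinement $Y'$ on which their compositions with $Y'\to Y$ all split.
\end{prop}
\begin{proof}
Splitting persists under refinement, so it suffices to treat one homogeneous polynomial $h$ of degree $d\ge1$. We repeatedly refine the pattern and subtract split homogeneous polynomials of degree $d$ from $h$.\smallskip

{\it Step 1: We make $h$ vanish on $Y_{1,1}$.} Suppose that $h$ vanishes on $Y_{c+1,1}$; this is true for $c=n$. The flag $X'_l:=Y_{c,l}$ with $\rho:=\pi_c$ is an extension of $X$. Let $Y'$ be the pullback and put
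\[
B_l=\{(y,y):y\in Y_{c,l}\}\cup(Y_{c+1,1}\times Y_{c+1,1}).
\]
Shrink each $Y'_{c,l}$ by the requirement $(\rho\eta,\eta_c)\in B_l$. The new sets still contain $Y'_{c+1,1}$. Both projections $B_l\to Y_{c,l}$ are strong, and $\pi_cy=\pi_cy'$ for $(y,y')\in B_l$. So a point of the new $Y'_{c,l}$ consists of a point $(y,\eta_c)\in B_l$ and arbitrary lifts $\eta_j\in X'_1$ of $\pi_jy$ for $j>c$. By (F1), property (P2) is preserved. The polynomial
\[
h'(\eta)=h(\rho\eta)-h(\eta_c)
\]
vanishes on $Y'_{c,1}$. We carry this out for $c=n,\dots,1$.\smallskip

{\it Step 2: Doubling.} Now $h$ vanishes on $Y_{1,1}$. Let $\gamma:\dQ^k\to Y$ be linear and $H=h\circ\gamma$. Adjoin a copy with index $0$ by passing to the refinement formed by the cones $X_1\times Y$, $X_l\times Y$ and $\{0\}\times Y_{i,l}$. Apply the construction of Step 1 with $c=0$, so that $X'_1=X_1\times Y$. Define a linear map $\gamma':\dQ^{2k}\to Y'$, $(u,v)\mapsto\eta$, by
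\[
\eta_0=(0,\gamma v),\qquad \eta_j=(\pi_j\gamma u,0)\quad(j\ge1).
\]
After renumbering the copies and dropping primes, we have:
\begin{itemize}
\item[(D)] $h$ vanishes on $Y_{1,1}$, $h(\gamma(u,v))=H(u)-H(v)$, $\gamma(u,u)\in Y_{1,1}$, and each $\pi_j\gamma(u,v)$ depends only on $u$ or only on $v$.
\end{itemize}

If $h$ vanishes on $Y$ after Step 1, we are done. Otherwise we start from a line on which $H(\tau)=\kappa\tau^d$ with $\kappa\ne0$. After $d$ doublings, $h\circ\gamma=\kappa\sum_j\pm\tau_j^d$ in $2^d$ variables, with $2^{d-1}$ signs of each kind. In view of the identity
\[
d!\,u_1\cdots u_d=\sum_{J\subseteq\{1,\dots,d\}}(-1)^{d-|J|}\Big(\sum_{j\in J}u_j\Big)^d,
\]
we can compose $\gamma$ with a linear map to get $H(u)=u_1\cdots u_d$. One more doubling gives (D) for this $H$.\smallskip

{\it Step 3: We split $h$.} Put $W=\dQ^{2d}$ and $E(u,v)=u_1\cdots u_d-v_1\cdots v_d$. The map $E:W\to\dQ$ is tight. Indeed, $c\mapsto((c,1,\dots,1),0)$ is a section, and the zero fibre is a cone. On any other fibre, one of the two products is nonzero. If $u_1\cdots u_d\ne0$, we can move $v$ along any line while adjusting $u_1$ polynomially, and likewise with $u,v$ interchanged. Such moves lead to a point with $u=(1,\dots,1)$ and from there to the point of the section.

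Let $W_0=\{(u,u):u\in\dQ^d\}$ and
\[
C=(Y_{1,1}\times W_0)\cup\{(\gamma w,w):w\in W\}.
\]
By (D), $h(y)=E(w)$ for $(y,w)\in C$. The projection $C\to W$ is strong, since its fibres are points or copies of $Y_{1,1}$. The maps $C\to X_1$, $(y,w)\mapsto\pi_jy$, are strong as well. They are so on $Y_{1,1}\times W_0$, and by (D) each point $(\gamma w,w)$ is joined to this set by a line within its fibre.

We define a pattern over the extension $X'_l=X_l\times W$, with copies $\eta_j=(x_j,w_j)\in X'_1$ for $j=-1,0,\dots,n$. Write $y=(x_1,\dots,x_n)$. Let $Y'$ be given by $y\in Y$ and
\begin{equation}\label{spliteq}
h(y)=h(x_{-1},\dots,x_{-1})+E(w_0)-E(w_{-1}),
\end{equation}
and set
\begin{align*}
Y'_{-1,l}&=\{\eta\in Y':x_{-1}\in X_l\},\\
Y'_{0,l}&=\{\eta:\eta_{-1}=0,\ x_0\in X_l,\ (y,w_0)\in C\},\\
Y'_{i,l}&=\{\eta:y\in Y_{i,l},\ \eta_j=0\text{ for }j<i\}\qquad(i\ge1).
\end{align*}
These cones form a chain, and $Y'=Y'_{-1,1}$ contains the diagonal. Property (P2) is clear for $i\ge1$, and for $i=0$ it follows from the properties of $C$.

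On $Y'_{-1,l}$, forgetting $w_0$, or forgetting $w_{-1}$, is a base change of $E$. So it is a tight map onto $X_l\times X_1\times Y\times W^{n+1}$. Hence all projections in (P2) are tight, and so is $Y'\to Y$. Linear sections are provided by the diagonal for $j=-1$ and by $Y'_{0,1}$ for $j\ge0$. Thus $Y'$ is a refinement, and $h$ splits on it by (\ref{spliteq}).
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

We first add the algebra by forcing and then add representing measures one functional at a time. Forcing an uncountable structure with finite amalgamations is a known method, see \cite{lt} and \cite{bk}, and so is preserving a property of such a structure along an iteration, see \cite{as}. For standard facts on forcing, the countable chain condition (ccc) and absoluteness we refer to \cite{jech}. We start from a ground model $\mathcal M$ in which $2^{\aleph_1}=\aleph_2$.

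\subsection*{The algebra}
The {\it level} of a coordinate $(t,k)\in\omega_1\times\dN$ is $t$. A condition $p\in\dP$ consists of
\begin{itemize}
\item a finite set $F^p\subseteq\omega_1\times\dN$ containing $(0,1)$;
\item a decreasing family of cones $Z^p_t\subseteq\dQ^{F^p}$, $t<\omega_1$, such that the coordinates of level less than $t$ vanish on $Z^p_t$, and $Z^p_s=Z^p_t$ for $s<t$ if no element of $F^p$ has its level in $[s,t)$;
\item a finite sequence of {\it marked points} $\xi^p_k\in Z^p_0$.
\end{itemize}
We put $q\le p$ if $F^q\supseteq F^p$, the coordinate projection is a strong map $Z^q_t\to Z^p_t$ for every $t$, and each $\xi^p_k$ is the projection of $\xi^q_k$.

Any point of $Z^p_0$ can be appended as a marked point. A new coordinate of level $s$ can be added by taking $Z^p_t\times\dQ$ for $t\le s$ and $Z^p_t\times\{0\}$ for $t>s$. So a generic filter $G$ yields a countable set $K=\{\xi_k:k\in\dN\}\subseteq\dQ^{\omega_1\times\dN}$ which projects onto $Z^p_0$ for each $p\in G$.

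In $\mathcal M[G]$ and in its ccc extensions, let $\sA$ be the algebra of real polynomial functions on $K$, and $\sA_\dQ$ the set of those with rational coefficients. For $p\in G$ let $\sA_p$ be the subalgebra generated by the coordinates in $F^p$. By (F2), $\sA_p$ is solid. By (F3), all $\cN_b$ have finite dimension. By genericity, for each $t$ there is $p\in G$ with $Z^p_t\ne\{0\}$, so the coordinates of level less than $t$ do not generate $\sA$. Since $\omega_1$ is preserved (Lemma \ref{star} below), $\dim\sA=\aleph_1$.

A family $(p_\alpha)$ of conditions, indexed by an uncountable subset of $\omega_1$, is {\it uniform} if
\begin{itemize}
\item $F^{p_\alpha}=R\cup T_\alpha$ with $T_\alpha\ne\emptyset$, where for $\alpha<\beta$ the levels of $R$ are below those of $T_\alpha$, and these are below those of $T_\beta$;
\item all $p_\alpha$ coincide up to order-preserving relabelling of the levels.
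\end{itemize}
We then identify the spaces $\dQ^{F^{p_\alpha}}$ and write $Z$ for $Z_0^{p_\alpha}$. The {\it tail} of the family is the flag $X_l=Z^{p_\alpha}_{t_l}$, where $t_1<\dots<t_m$ are the levels of $T_\alpha$.

There are only countably many conditions up to relabelling. By the $\Delta$-system lemma, every uncountable set of conditions contains a uniform family. Likewise, if $(p_\alpha)$ is uniform and $p'_\alpha\le p_\alpha$, then on an uncountable set of indices $(p'_\alpha)$ is uniform and its relabellings carry $F^{p_\alpha}$ to $F^{p_\beta}$. We then say that $(p'_\alpha)$ {\it lies over} $(p_\alpha)$; note that $R\subseteq R'$ and $T_\alpha\subseteq T'_\alpha$.

In this situation a pattern $Y$ over $X$ can be pulled back to the tail $X'$. Indeed, $X'$ is an extension of the flag of the cones $Z_t^{p_\alpha}$, where $t$ runs through the levels of $T'_\alpha$. This flag arises from $X$ by repeating terms and appending terms $\{0\}$. We turn $Y$ into a pattern over it by repeating $Y_{i,l}$ accordingly and using $Y_{i+1,1}$ for the appended terms.

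For a pattern $Y$ over the tail, put $\widehat Y=\Delta Z\cup Y\subseteq Z^n$. If real polynomials $f_1$ on $Z$ and $f_2$ on $Y$ satisfy $f_1(z)=f_2(z,\dots,z)$ for $z\in X_1$, then
\begin{equation}\label{glue}
f_2(z_1,\dots,z_n)+f_1(z_1)-f_2(z_1,\dots,z_1)
\end{equation}
agrees with $f_1$ on $\Delta Z$ and with $f_2$ on $Y$. In particular, a polynomial which splits on $Y$ splits on $\widehat Y$.

\begin{dfn}
Let $(p_\alpha)$ be a uniform family in $G$. Indices $\alpha_1<\dots<\alpha_n$ \emph{realize} $Y$ if $\xi\mapsto(\xi|F^{p_{\alpha_i}})_{i\le n}$ maps $K$ onto $\widehat Y$ and the subalgebra generated by $\sA_{p_{\alpha_1}},\dots,\sA_{p_{\alpha_n}}$ is solid in $\sA$.
\end{dfn}

For a fixed finite set of coordinates and a fixed degree, solidity is a $\Pi^1_1$ statement about a countable set of rational vectors. Hence realization is absolute between $\mathcal M[G]$ and its extensions. We shall maintain the following property:\smallskip

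$(*)$ {\it Every pattern over the tail of a uniform family in $G$ is realized by some indices of that family.}

\begin{lem}\label{descent}
Let the family $(p'_\alpha)$ in $G$ lie over $(p_\alpha)$. Let $Y',Y$ be patterns over the two tails such that projecting the last $n$ copies gives a tight map $Y'\to Y$. If some indices realize $Y'$, then the last $n$ of them realize $Y$.
\end{lem}
\begin{proof}
The projection maps $\widehat{Y'}$ onto $\widehat Y$. Let $a\in\sA$ be dominated by a polynomial function on $\widehat Y$. Then $a$ is a polynomial function on $\widehat{Y'}$. By (F2), its restrictions to $\Delta Z'$ and $Y'$ come from real polynomials $f_1$ on $Z$ and $f_2$ on $Y$. These agree on $\Delta X_1$, because $\Delta X'_1\subseteq Y'$ maps onto $\Delta X_1$. So $a$ comes from the polynomial (\ref{glue}).
\end{proof}

\begin{lem}\label{star}
$\dP$ is ccc, and $(*)$ holds in $\mathcal M[G]$.
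\end{lem}
\begin{proof}
Let $(p_\alpha)\in\mathcal M$ be uniform, $Y$ a pattern over its tail, and $\alpha_1<\dots<\alpha_n$. We define the {\it amalgam} $q$ on $F^q=R\cup T_{\alpha_1}\cup\dots\cup T_{\alpha_n}$. Points of $\dQ^{F^q}$ are viewed as $n$-tuples with equal $R$-coordinates. Put $Z^q_t=\Delta Z^{p_{\alpha_1}}_t\cup Y$ if $t$ is a level of $R$, and $Z^q_t=Y_{i,l}$ if $t$ is the $l$-th level of $T_{\alpha_i}$. The marked points are placed on the diagonal.

By (P1) and (P2), $q$ is a condition below all $p_{\alpha_i}$. (At the levels of $R$ the diagonal is a section, and the fibres are points or fibres of $\pi_i:Y\to X_1$.) Taking the product pattern, we see that $\dP$ is ccc. Since $Z^q_0=\widehat Y$, the indices $\alpha_i$ realize $Y$ whenever $q\in G$.

Now let $r$ force that $(\dot p_\alpha)_{\alpha<\omega_1}$ is a uniform family in $G$. We may assume that $r$ decides its root $R$, its type up to relabelling, and a pattern $Y$. Choose $r_\alpha\le r$ which forces $\dot p_\alpha=p_\alpha$ and satisfies $r_\alpha\le p_\alpha$. The levels of $T_\alpha$ are at least $\alpha$. So on an uncountable set of indices $(p_\alpha)$ is uniform and $(r_\alpha)$ lies over it. Amalgamate $n$ of the $r_\alpha$ along the pullback of $Y$. By the proof of Lemma \ref{descent}, the amalgam forces that these indices realize $Y$.
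\end{proof}

\subsection*{The measures}
We work in a ccc extension of $\mathcal M[G]$ in which $(*)$ holds. Let $L$ be a linear functional on $\sA$. Let $\dS_L$ be the set of pairs $(\sigma,g)$, where $\sigma$ is a finitely supported measure on $K$ with rational weights, $g\in\sA_\dQ$, $g\ge1$, and $\|L-\sigma\|_g<1$. We put $(\sigma',g')\le(\sigma,g)$ if
\[
g\le\theta g'\quad\text{and}\quad|\sigma'-\sigma|(g)\le1-\theta\quad\text{for some }\theta\in(0,1].
\]
This relation is transitive, as one sees by multiplying the numbers $\theta$. We use the following criterion for finitely many conditions $(\sigma_i,g_i)$.
\begin{itemize}
\item[(E)] Let $g\in\sA_\dQ$ with $g\ge 1$ and $g\ge g_i$ for all $i$. Suppose that a finitely supported measure $\tau$ satisfies $\tau=L$ on $\cN_g$ and $|\tau-\sigma_i|(g_i)<1$ for all $i$. Then the conditions have a common extension of the form $(\sigma',Ng)$ with $N\in\dN$.
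\end{itemize}
Indeed, choose $N$ with $|\tau-\sigma_i|(g_i)<1-1/N$ for all $i$, and let $\sigma'$ be a sufficiently close rational approximation of $\tau$. The same argument shows that $\dS_L\neq\emptyset$.

\begin{lem}\label{adds}
$\dS_L$ adds a measure $\sum_kc_k\delta_{\xi_k}$ which represents $L$.
\end{lem}
\begin{proof}
Let $a\in\sA_\dQ$ and $\varepsilon>0$. By Lemma \ref{interp} and (E), the conditions $(\sigma,g)$ with $|a|\le\varepsilon g$ are dense. Taking $a=1$, we see that the measures $\sigma$ form a Cauchy net in total variation along a generic filter. Let $\mu$ be the limit. By Fatou's lemma, $|\mu-\sigma|(g)\le1$ for all $(\sigma,g)$ in the filter. Hence each $a\in\sA_\dQ$ is $|\mu|$-integrable and $|L(a)-\int a\,d\mu|\le2\varepsilon$ for all $\varepsilon>0$.
\end{proof}

Call a forcing {\it good} if for every uniform family $(p_\alpha)$ in $G$, every pattern $Y$ over its tail and all conditions $q_\alpha$ of the forcing, there are indices $\alpha_1<\dots<\alpha_n$ realizing $Y$ such that the $q_{\alpha_i}$ have a common extension. A good forcing is ccc; use the product pattern. It also preserves $(*)$. To see this, let $q_\alpha$ decide the $\alpha$-th member of a name for a uniform family, as in the proof of Lemma \ref{star}, and apply goodness to a uniform subfamily of the decided values.

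\begin{lem}\label{good}
$\dS_L$ is good.
\end{lem}
\begin{proof}
Let $(p_\alpha)$, $Y$ and $q_\alpha=(\sigma_\alpha,g_\alpha)$ be given. We pass to uncountable subfamilies without changing the notation. By Lemma \ref{descent}, we may extend the $p_\alpha$ within $G$ and replace $Y$ by its pullback. So we may assume that $g_\alpha\in\sA_{p_\alpha}$ is given by one polynomial $g$ on $Z$, that $\sigma_\alpha=\sigma$, and that $\|L-\sigma\|_{g_\alpha}<1-\beta$ for a fixed $\beta>0$.

Put $\Gamma=g(z_1)+\dots+g(z_n)$. Let $V$ be the space of functions on the cone $\widehat Y$ given by real polynomials of degree at most $\deg\Gamma$. Choose a basis $f_1,\dots,f_r$ of $V$ consisting of rational polynomials. The point evaluations span $V^*$. Hence there is $\varepsilon>0$ such that each $\ell\in V^*$ with $\max_k|\ell(f_k)|<\varepsilon$ is given by a finitely supported measure $\tau'$ on $\widehat Y$ with $|\tau'|(\Gamma)<\beta$.

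By Proposition \ref{split}, all $f_k$ split on a refinement $Y'$ with $n'$ copies over an extension $X'$ of the tail $X$. Let $z\mapsto(z,s(z))$ be a section of $X'_1\to X_1$, with $s$ linear on the ambient space. Define $p'_\alpha\le p_\alpha$ by placing the new coordinates of $X'$ on the top level of $T_\alpha$. We take $X'_l$ at the $l$-th level of $T_\alpha$ and
\[
\{(z,s(z)):z\in Z_t^{p_\alpha}\}\cup X'_1
\]
at each level $t$ of $R$, and we lift the marked points by $s$. Given $q\le p_\alpha$, we can choose the new coordinates outside $F^q$. Then the fibre products of $Z_t^q$ and $Z_t^{p'_\alpha}$ over $Z_t^{p_\alpha}$, with the marked points of $q$ lifted by $s$, form a common extension of $q$ and $p'_\alpha$. So, by genericity, we can choose $p'_\alpha\in G$. We may assume that $(p'_\alpha)$ lies over $(p_\alpha)$. Its tail is $X'$.

By (\ref{glue}), there are polynomials $f_{kj}$ with $f_k=\sum_{j\le n'}f_{kj}(z'_j)$ on $\widehat{Y'}$. Let $f^\alpha_{kj}\in\sA_{p'_\alpha}$ be the element given by $f_{kj}$. Lemma \ref{interp} and rational approximation give finitely supported rational measures $\tau_\alpha$ with
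\[
|\tau_\alpha-\sigma|(g_\alpha)<1-\beta,\qquad|(L-\tau_\alpha)(f^\alpha_{kj})|<\varepsilon/n'\quad\text{for all }k,j.
\]
Since $K$ is countable, we may assume that $\tau_\alpha=\tau$ for all $\alpha$.

By $(*)$, some indices realize $Y'$. By Lemma \ref{descent}, the last $n$ of them, say $\alpha_1,\dots,\alpha_n$, realize $Y$. This identifies $V$ with a subspace of $\sA$ and $\Gamma$ with $\sum_ig_{\alpha_i}$. Solidity and (F3) give $\cN_\Gamma\subseteq V$. The splitting gives $|(L-\tau)(f_k)|<\varepsilon$ for all $k$. As $K$ maps onto $\widehat Y$, there is a finitely supported $\tau'$ on $K$ with $\tau+\tau'=L$ on $V$ and $|\tau'|(\Gamma)<\beta$. Then $|\tau+\tau'-\sigma|(g_{\alpha_i})<1$ for all $i$. By (E), the $q_{\alpha_i}$ have a common extension.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}}:
Over $\mathcal M[G]$ we form a finite support iteration $(\dP_\lambda)_{\lambda\le\omega_2}$ of forcings $\dS_L$. We show by induction that each $\dP_\lambda$ is ccc and forces $(*)$. The initial step is Lemma \ref{star}, and successor steps follow from Lemma \ref{good}.

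For a limit ordinal $\lambda$ we check that $\dP_\lambda$ is good in $\mathcal M[G]$. Let $(p_\alpha)$, $Y$ and $q_\alpha\in\dP_\lambda$ be given. We may assume that the supports of the $q_\alpha$ form a $\Delta$-system whose root is contained in some $\zeta<\lambda$. Since $\dP_\zeta$ is ccc, some generic filter for $\dP_\zeta$ contains $q_\alpha|\zeta$ for uncountably many $\alpha$. By $(*)$ in that extension, some $n$ of these indices realize $Y$. The corresponding $q_\alpha$ have a common extension, because their supports are disjoint outside $\zeta$. This finishes the induction.

In each of these models, linear functionals on $\sA$ correspond to $\dQ$-linear maps $\sA_\dQ\to\dR$. Such a map is coded by a subset of $\omega_1$, so each one in the final model appears at a stage below $\omega_2$. The forcings $\dP$ and $\dS_L$ are ccc and of size $\aleph_1$, and $2^{\aleph_1}=\aleph_2$ in $\mathcal M$. Hence the usual bookkeeping lets us treat every such map at some stage. By Lemma \ref{adds}, in the final model every linear functional on $\sA$ is represented by a measure $\sum_kc_k\delta_{\xi_k}$, while $\dim\sA=\aleph_1$. It remains to replace $K$ by its closure in $\hat\sA$. \hfill$\Box$

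\end{document}
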